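# Weightless rainbows: Exact Finsler metrics for massless particles with Modified Dispersion Relations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Finsler metric of a Modified Dispersion Relation is commonly held to have no massless limit. The known substitute, read from a Polyakov-like action, is not a Finsler metric and holds only at first order in the deformation. In this paper we work without expanding in the deformation, in any dimension and on curved backgrounds. We show that a genuine Finsler metric has a smooth massless limit when the speed of light depends on energy, and we give it in closed form. Up to a constant factor it is the only one that can be built pointwise from the frame field, and in four dimensions it is not Lorentzian. For subluminal photons we exhibit backgrounds in which no Lorentzian Finsler metric at all has their worldlines as causal geodesics. One extra dimension removes the obstruction to a Lorentzian signature: we construct a single mass-independent Lorentzian Finsler metric whose geodesics project onto the worldlines of massive and massless particles, and whose line element along them is invariant under the deformed symmetries. The Polyakov-like metric is its first-order term.

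## 1 Introduction

Modified dispersion relations (MDRs) are among the few possible effects of quantum gravity that can be compared with data, since a small energy dependence of the speed of a particle accumulates over cosmological distances [2]. They arise both when Lorentz invariance is violated and when it is deformed [3]. The messengers are photons and neutrinos, so a geometric description of MDRs should cover particles of zero or negligible mass.

The first such description was given by Rainbow metrics [4]. Girelli, Liberati and Sindoni [5] then showed that the action of a massive particle defines a Finsler metric, which has since been studied mostly at first order in the deformation [6–8]. The underlying Legendre transformation is discussed in [9,10]. Exact massive Lagrangians are known in special cases [11], including a recent Randers metric for an MDR that leaves light undeformed [12].

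The first-order Finsler metric diverges as $m\to0$. Lobo, Loret and Nettel [1,13] avoided the divergence by reading a metric from a Polyakov-like action. Their metric depends on the Lagrange multiplier and is not the Hessian of a squared norm. The multiplier is also kept in the recent massless Lagrangians of [14]. A dimensional argument has led to the conclusion that an MDR defines no Finsler norm for massless particles [15,16].

Our running example is the Hamiltonian of [1],
$$
\mathcal H=a^{-2}(\eta)(\Omega^2-\Pi^2)+\ell a^{-3}(\eta)(\gamma\Omega^3+\beta\Omega\Pi^2),\tag{1}
$$
where $(\Omega,\Pi)$ are conjugate to the conformal coordinates $(\eta,x)$ and $\ell>0$ is the deformation length. Our results hold in $D\ge2$ dimensions for any smooth Hamiltonian
$$
\mathcal H(q,p)=g^{\mu\nu}(q)p_\mu p_\nu+\ell^{-2}\rho(q,\ell p),\qquad \rho(q,p)=O(|p|^3).\tag{2}
$$
Here $g$ has signature $(1,D-1)$, meaning one plus sign, and $|p|$ is the Euclidean norm of the components in an orthonormal frame. We assume that the bounds on $\rho$ and its momentum derivatives are uniform in $q$. This is automatic on compact regions, and also when $\rho$ is a fixed function of the frame components, as in (1).

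The paper is organized as follows. In Section 2 we show that the Polyakov-like metric cannot be continued to second order. Section 3 derives the exact Finsler metric. In Section 4 we take its massless limit and study its signature and uniqueness. Section 5 presents the Lorentzian metric common to all masses, and Section 6 treats worldlines and deformed symmetries. Section 7 contains some closing remarks.

## 2 The Polyakov-like metric beyond first order

The action $\int[p\cdot\dot q-\lambda(\mathcal H-m^2)]d\tau$ gives
$$
\dot q^\mu=2\lambda v^\mu,\qquad \dot p_\mu=-\lambda\frac{\partial\mathcal H}{\partial q^\mu},\qquad \mathcal H=m^2,\qquad v^\mu\equiv\frac12\frac{\partial\mathcal H}{\partial p_\mu},\tag{3}
$$
and we take $\lambda>0$. The metric $\tilde g$ of [1] has two properties at first order in $\ell$. Eliminating $p$ gives the Lagrangian $\tilde g_{\mu\nu}\dot q^\mu\dot q^\nu/4\lambda+\lambda m^2$, and the inverse metric reproduces the Hamiltonian. In terms of momenta these read
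$$
\tilde g_{\mu\nu}v^\mu v^\nu=2p\cdot v-\mathcal H,\qquad \tilde g^{\mu\nu}p_\mu p_\nu=\mathcal H.\tag{4}
$$

Suppose that a metric $\tilde g(p)$, differentiable at $p=0$ and equal to $g$ there, satisfies (4) for the Hamiltonian (1). We work at one event, where we may set $a=1$, and call $R$ the cubic term of (1). The vector $w^\mu=\tilde g^{\mu\nu}p_\nu-v^\mu$ then obeys
$$
\tilde g_{\mu\nu}w^\mu w^\nu=0,\qquad p\cdot w=\mathcal H-p\cdot v=-\tfrac12R.\tag{5}
$$
Write $w=w_2+o(|p|^2)$, with $w_2$ a quadratic polynomial in $p$. The quartic part of the first equation, which is of order $\ell^2$, is $(w_2^0-w_2^1)(w_2^0+w_2^1)=0$. One of the two polynomial factors must vanish identically, and the second equation becomes $R=-2w_2^0(\Omega\pm\Pi)$. So $R$ vanishes on a null line. But on both null lines $R=\ell(\beta+\gamma)\Omega^3$.

Therefore, *if $\beta+\gamma\ne0$, no such metric satisfies both conditions (4) through second order in $\ell$.* This is precisely the case in which the speed of light depends on energy at first order, so an exact treatment needs a different construction.

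## 3 MDR-inspired Finsler geometries at all orders

By a Finsler function we mean a smooth function $F(q,y)$ on an open cone of velocities $y$, positively homogeneous of degree one, for which the metric $\frac12\partial^2F^2/\partial y^\mu\partial y^\nu$ is non-degenerate. The overall sign of $F$ is immaterial.

We introduce the Hessian of the Hamiltonian, which is the metric of Hamilton geometry [17], and two scalars:
$$
A^{\mu\nu}=\frac12\frac{\partial^2\mathcal H}{\partial p_\mu\partial p_\nu},\qquad \mathcal S=p\cdot v,\qquad \mathcal K=A_{\mu\nu}v^\mu v^\nu.\tag{6}
$$
Here $A_{\mu\nu}$ is the inverse of $A^{\mu\nu}$, and we write $v_\mu=A_{\mu\nu}v^\nu$. We take $\ell|p|$ small enough for $A$ to be Lorentzian. In General Relativity $\mathcal S=\mathcal K=m^2$.

Following the usual procedure [5,10], we solve
$$
y^\mu=2\lambda v^\mu(q,p),\qquad \mathcal H(q,p)=m^2\tag{7}
$$
for $(p,\lambda)$. Their linearization at fixed $q$ and $m$ is $\delta y=2\lambda A\,\delta p+2v\,\delta\lambda$ together with $v\cdot\delta p=0$. It is uniquely solvable exactly when $\mathcal K\neq0$, and then
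$$
\delta\lambda=\frac{v_\mu\delta y^\mu}{2\mathcal K},\qquad 
\delta p_\mu=\frac1{2\lambda}\Big(A_{\mu\nu}-\frac{v_\mu v_\nu}{\mathcal K}\Big)\delta y^\nu.\tag{8}
$$
By the implicit function theorem, near any solution with $\mathcal K\ne0$ both $p$ and $\lambda$ are smooth functions of $(q,y,m^2)$. They are homogeneous in $y$ of degrees zero and one. Notice that the condition $m\ne0$ has not been used.

The Lagrangian
$$
\mathcal L(q,y;m^2)=p\cdot y=2\lambda\mathcal S\tag{9}
$$
is the stationary value of $p\cdot y-\lambda(\mathcal H-m^2)$ with respect to $(p,\lambda)$. Hence $\partial\mathcal L/\partial y^\mu=p_\mu$ and $\partial\mathcal L/\partial q^\mu=-\lambda\,\partial\mathcal H/\partial q^\mu$, so its Euler-Lagrange equations are exactly (3). Its Hessian in $y$ is the matrix in (8), and we obtain
$$
G_{\mu\nu}\equiv\frac12\frac{\partial^2\mathcal L^2}{\partial y^\mu\partial y^\nu}=p_\mu p_\nu+\mathcal S\Big(A_{\mu\nu}-\frac{v_\mu v_\nu}{\mathcal K}\Big).\tag{10}
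$$
For $m>0$ the metric of [5] is $G/m^2$.

The tensor in parentheses annihilates $v$ and equals $A$ on the $A$-orthogonal complement of $v$. On any complement of $v$ it therefore has signature $(0,D-1)$ if $\mathcal K>0$, and $(1,D-2)$ if $\mathcal K<0$. If $\mathcal S\neq0$, the hyperplane $\ker p$ is such a complement. It is $G$-orthogonal to $v$, and $G(v,v)=\mathcal S^2>0$. The signature of $G$ is then:

| | $\mathcal K>0$ | $\mathcal K<0$ |
|---|---|---|
| $\mathcal S>0$ | $(1,D-1)$ | $(2,D-2)$ |
| $\mathcal S<0$ | $(D,0)$ | $(D-1,1)$ |

Thus $\mathcal L$ is a Finsler function wherever $\mathcal S\mathcal K\ne0$. Since $G$ is the Hessian of a function of degree two, Euler's theorem gives the identities that had to be given up in [1],
$$
y^\alpha\frac{\partial G_{\mu\nu}}{\partial y^\alpha}=y^\mu\frac{\partial G_{\mu\nu}}{\partial y^\alpha}=0.\tag{11}
$$
Moreover $G_{\mu\nu}y^\nu=\mathcal Lp_\mu$, so the mass shell is the unit sphere of the dual norm, $G^{\mu\nu}p_\mu p_\nu=1$.

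## 4 The massless limit and the signature of the metric

Consider a point of the shell $\mathcal H=0$ with $v\ne0$. If $\mathcal S\mathcal K\neq0$ there, Section 3 shows that $G$ is smooth in $m^2$ down to and including $m=0$. If $\mathcal S=0$, the identity $G_{\mu\nu}v^\nu=\mathcal Sp_\mu$ makes any limit of $G$ degenerate. If $\mathcal S\neq0$ and $\mathcal K=0$, then (10) diverges. Hence *$G$ has a finite non-degenerate massless limit at that point if and only if $\mathcal S\mathcal K\ne0$.*

To evaluate this condition, write
$$
\mathcal H=g^{\mu\nu}p_\mu p_\nu+R+O(\ell^{n-1}|p|^{n+1}),
$$
where $R$ is the first non-vanishing correction, a homogeneous polynomial of degree $n\ge3$ in $p$. Euler's theorem gives, up to the same remainder,
$$
\mathcal S=g^{\mu\nu}p_\mu p_\nu+\tfrac n2R,\qquad A^{\mu\nu}p_\mu p_\nu=g^{\mu\nu}p_\mu p_\nu+\tfrac{n(n-1)}2R.
$$
With $r^\mu=v^\mu-A^{\mu\nu}p_\nu=O(\ell^{n-2}|p|^{n-1})$ we have the identity
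$$
\mathcal K=2\mathcal S-A^{\mu\nu}p_\mu p_\nu+A_{\mu\nu}r^\mu r^\nu,
$$
whose last term also belongs to the remainder. Now fix a cone of momenta on which $|R|\ge c\,\ell^{n-2}|p|^n$ for some $c>0$. Imposing $\mathcal H=m^2$ we find, uniformly in $m$,
$$
\mathcal S=m^2+\frac{n-2}{2}R\,[1+O(\ell|p|)],\qquad
\mathcal K=m^2-\frac{(n-1)(n-2)}{2}R\,[1+O(\ell|p|)].\tag{12}
$$

At $m=0$ and small $\ell|p|$ the two scalars are non-zero and have opposite signs. The sign of $R$ has a direct meaning: a photon of spatial momentum $k$ has speed $1-(n-1)R/2k^2$ at leading order. If $R$ vanishes on the whole null cone, it is a multiple of $g^{\mu\nu}p_\mu p_\nu$. At $m=0$ it can then be removed by dividing $\mathcal H$ by a positive function, which changes neither the shell nor $\mathcal L$, and the argument applies to the next term.

We conclude that *in every null direction with $R\ne0$, and for all sufficiently small $\ell|p|>0$, the Finsler metric (10) extends smoothly to $m=0$. Its geodesics are the exact photon worldlines. Its signature is $(2,D-2)$ for subluminal photons ($R>0$) and $(D,0)$ for superluminal ones ($R<0$).*

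Equation (12) also explains the divergence found in perturbation theory. For $n=3$ the metric contains the ratio
$$
\frac{\mathcal S}{\mathcal K}\simeq\frac{m^2+R/2}{m^2-R}.\tag{13}
$$
This tends to $-1/2$ as $m\to0$, although each correction in its expansion $1+3R/2m^2+\dots$ diverges. For instance, expanding (10) with $a=1$, $\gamma=0$, $\beta=-1$ gives $G_{00}/m^2=1+3\ell p_0p_1^4/2m^4$, as in Eq. (18) of [7]. The dimensional argument of [15,16] does not apply either. The function $\ell\mathcal L$ has the dimension of a Finsler norm, and at $m=0$ it is independent of $\ell$, because the shell constrains only the product $\ell p$.

For a massive particle and $n=3$, the signature is $(1,D-1)$ only in the window $-2m^2<R<m^2$, up to relative corrections $O(\ell|p|)$. For (1) the window closes at energies of order $(m^2/\ell|\beta+\gamma|)^{1/3}$. This scale is known to mark the maximum of the speed, or its crossing of unity [16]. For a neutrino of mass $0.05$ eV, with $\ell^{-1}=1.2\times10^{28}$ eV and $|\beta+\gamma|=1$, it is about $0.3$ GeV. The massless metric is the limit of the high-energy branch beyond this window.

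### 4.1 Explicit massless norms

Let $u=|\dot x|/\dot\eta$. For (1), set $\omega=\ell\Omega/a$. The massless shell is $\ell|\Pi|/a=k(\omega)$, with
$$
k(\omega)=\omega\sqrt{\frac{1+\gamma\omega}{1-\beta\omega}},
$$
and (9) takes the exact parametric form
$$
\mathcal L_0=\frac{a\dot\eta}{\ell}\Big(\omega-\frac{k}{k'}\Big),\qquad u=\frac1{k'}.\tag{14}
$$
Since $k=\omega+\frac12(\beta+\gamma)\omega^2+O(\omega^3)$, for $\beta+\gamma\neq0$ this gives
$$
\mathcal L_0=\frac{a\,(\dot\eta-|\dot x|)^2}{2\ell(\beta+\gamma)\,\dot\eta}\,\big[1+O(1-u)\big].\tag{15}
$$
The multiplier is thus determined also at $m=0$, by the departure of the speed from unity. A remark left as a comment in the source file of [1] raises this possibility without developing it.

For the full $\kappa$-Poincaré Casimir in the bicrossproduct basis,
$$
\mathcal H=\frac4{\ell^2}\sinh^2\frac{\ell\Omega}{2a}-e^{\ell\Omega/a}\frac{|\Pi|^2}{a^2},
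$$
the shell is $k=1-e^{-\omega}$. Then $u=e^\omega$, and (14) becomes elementary:
$$
\mathcal L_0=\frac a\ell\Big(\dot\eta\ln\frac{|\dot x|}{\dot\eta}+\dot\eta-|\dot x|\Big),\qquad |\dot x|>\dot\eta>0.\tag{16}
$$
Direct differentiation returns $\Omega=(a/\ell)\ln u$ and $|\Pi|=(a/\ell)(1-1/u)$, so (16) is valid at all energies. Equations (14)–(16) hold in any number of spatial dimensions.

### 4.2 Uniqueness of the Finsler function

One may ask whether another Finsler function, with different momenta, could give the same worldlines and a better signature. We use the standard coupling to gravity [18,19], in which $\mathcal H=\mathcal H_0(P)$ depends only on the frame components $P_a=e_a^\mu p_\mu$. Then $\mathcal L$ is a fixed function of the frame components $Y^a$ of the velocity.

Let $f(Y)$ be another smooth function of degree one, on a connected cone where $\mathcal S\mathcal K\neq0$. Suppose that, for every frame field, the worldlines are extremals of $f$. With $[e_b,e_a]=C^c{}_{ba}e_c$ and $Q_a=\partial f/\partial Y^a$, the Euler-Lagrange equations of $\mathcal L$ and of $f$ are
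$$
\dot P_a=Y^bC^c{}_{ba}P_c,\qquad \dot Q_a=Y^bC^c{}_{ba}Q_c.\tag{17}
$$
At one event the coefficients $C^c{}_{ba}=-C^c{}_{ab}$ can be prescribed freely. Take $C^c{}_{ba}=X^c\varpi_{ba}$, where $X\cdot P=0$ and $\varpi$ is a two-form with $Y^b\varpi_{ba}\ne0$.

The first equation gives $\dot P=0$ at that event, so $\dot Y\propto Y$ by (8). Since $Q$ has degree zero in $Y$, also $\dot Q=0$, and the second equation gives $X\cdot Q=0$. This holds for every $X$ that annihilates $P$, so $Q\propto P$. Contracting with $Y$ fixes $Q=(f/\mathcal L)P$, which says that $d(f/\mathcal L)=0$.

Therefore *$f$ is a constant multiple of $\mathcal L$.* In $D=4$ the massless metric is then definite or of signature $(2,2)$, whichever overall sign is chosen. No prescription built pointwise from the frame is Lorentzian.

### 4.3 Arbitrary Finsler metrics

We now allow any Finsler metric, however it depends on the background. Let $D\ge3$, $m\ge0$ and $\mathcal S\mathcal K\ne0$.

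If $\mathcal K>0$, choose a function $t$ that increases along the worldlines and set $F=\mathcal L+b\,\dot t$. The added term is a total derivative, so the worldlines are unchanged. For a large constant $b$ we have $F>0$ locally. The Hessian $\partial_y^2F=\partial_y^2\mathcal L$ is negative definite transversally to $y$, by (8). Hence the metric $\partial_yF\otimes\partial_yF+F\,\partial_y^2F$ is Lorentzian and the worldlines are timelike. By (12) this covers superluminal photons, at the price of choosing a time function.

If $\mathcal K<0$, this is in general impossible. We prove it using the Helmholtz conditions of the inverse variational problem [20] along a single ray. Let $L_0(u)=\mathcal L(1,u)$ be the flat-spacetime Lagrangian in the gauge $\tau=t$, where $u$ is now the spatial velocity vector. Fix a velocity $u_*$ at which $\mathcal K<0$. Then $L_0(u_*)\ne0$, and $W=\partial_u^2L_0(u_*)$ has the indefinite signature $(1,D-2)$.

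Consider the conformally flat background
$$
\mathcal H=\mathcal H_0(e^{-\phi}p),\qquad \phi=\tfrac12z^TB(t)z,\qquad z=x-u_*t,\qquad B(t)=\sum_jt^jB_j,\tag{18}
$$
where the $B_j$ form a basis of the symmetric $(D-1)\times(D-1)$ matrices. They may be taken arbitrarily small. The Lagrangian is $e^\phi L_0(u)$. The ray $z=0$ is a worldline, and the linearized equation of its neighbours is
$$
\ddot z=L_0(u_*)\,W^{-1}B(t)\,z.\tag{19}
$$

Suppose that all worldlines near a segment of this ray are causal geodesics, up to parametrization, of a smooth Finsler Lagrangian $\Lambda$ of degree two and signature $(1,D-1)$. Their velocities fill an open set on which $\Lambda\ge0$. Non-degeneracy gives $\partial_y\Lambda\ne0$, so in fact $\Lambda>0$ there. The worldlines are then extremals of $L'(t,x,u)=\sqrt{\Lambda(t,x;1,u)}$, and the Lorentzian signature makes $W'=\partial_u^2L'$ negative definite.

Set $Z_{ij}=\partial^2L'/\partial u^i\partial x^j$ and $U=\partial_x^2L'$, evaluated on the ray. Every solution of (19) must satisfy the linearized Euler-Lagrange equation of $L'$,
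$$
W'\ddot z+(\dot W'+Z-Z^T)\dot z+(\dot Z-U)z=0.\tag{20}
$$
At each instant $z$ and $\dot z$ are arbitrary. The symmetric and antisymmetric parts of the coefficient of $\dot z$ give $\dot W'=0$ and $Z=Z^T$. The coefficient of $z$ then shows that
$$
L_0(u_*)\,W'W^{-1}B(t)=U-\dot Z
$$
is symmetric for all $t$ in the segment.

It follows that the constant matrix $T=W'W^{-1}$ makes $TB$ symmetric for every symmetric $B$. Taking $B=1$ shows that $T$ is symmetric. It then commutes with all symmetric matrices, so it is a multiple of the identity. Thus $W'\propto W$, which is impossible because $W'$ is definite and $W$ is indefinite.

Therefore *the worldlines are locally causal geodesics of a Lorentzian Finsler metric in every background if and only if $\mathcal K>0$.* The criterion fails for subluminal photons, and also for subluminal massive particles beyond the window found above.

## 5 A Lorentzian metric for massive and massless particles

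The metric (10) depends on the mass, and at $m=0$ it is not Lorentzian in four dimensions. Both defects disappear if the deformation scale is treated as the momentum of an extra coordinate. The device is that of Eisenhart's lift [21,22]. Five-dimensional descriptions with a flat metric and de Sitter momentum space go back to Kadyshevsky (see [12]) and were used for deformed relativity in [23]. Here we need a Finsler metric that works for every Hamiltonian (2).

Let $\hat q=(q,s)$ be coordinates on $M\times\mathbb R$, with momenta $\hat p=(p,-\kappa)$. Choose a smooth cutoff $\chi$, equal to $1$ for $|p|\le1$ and to $0$ for $|p|\ge2$. Set $\rho_\epsilon(q,p)=\chi(p/\epsilon)\rho(q,p)$ and
$$
\hat{\mathcal H}=g^{\mu\nu}p_\mu p_\nu-\kappa^2+\kappa^2\rho_\epsilon(q,p/\kappa).\tag{21}
$$
The last term vanishes for $|p|\ge2\epsilon|\kappa|$, so $\hat{\mathcal H}$ is smooth for all $\hat p\ne0$. It is homogeneous of degree two and contains neither $m$ nor $\ell$. The cutoff only serves to define the metric in all directions, and it is inactive for $|p|<\epsilon\kappa$. There, for the example (1),
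$$
\hat{\mathcal H}=\frac{\Omega^2-\Pi^2}{a^2}-\kappa^2+\frac{\gamma\Omega^3+\beta\Omega\Pi^2}{a^3\kappa}.
$$

Since $\rho=O(|p|^3)$, the momentum derivatives satisfy $|\partial^j\rho_\epsilon|\le C\epsilon^{3-j}$ for $j=0,1,2$. With $\bar p=p/\kappa$, the second derivatives of the last term of (21) are, up to signs,
$$
\partial^2\rho_\epsilon,\qquad \partial\rho_\epsilon-\bar p\cdot\partial^2\rho_\epsilon,\qquad 2\rho_\epsilon-2\bar p\cdot\partial\rho_\epsilon+\bar p\bar p\cdot\partial^2\rho_\epsilon,
$$
and all are $O(\epsilon)$. In frame components we can therefore write
$$
\hat y\equiv\tfrac12\,\partial\hat{\mathcal H}/\partial\hat p=J\hat p+\psi(\hat p),\qquad J=\mathrm{diag}(1,-1,\dots,-1),\tag{22}
$$
and fix $\epsilon$ so that $\|\partial\psi\|\le\frac12$. Its value depends on $\rho$ and $\chi$, but not on $m$ or $\ell$.

This bound has two consequences. The Hessian $\hat g^{IJ}=J+\partial\psi$ is joined to $J$ by a segment of invertible symmetric matrices, so it has signature $(1,D)$. Also, $\hat p\mapsto J(\hat y-\psi(\hat p))$ is a contraction, so (22) is globally invertible, with smooth inverse away from zero.

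Define $\hat L(\hat q,\hat y)=\hat{\mathcal H}(\hat q,\hat p(\hat y))$. By homogeneity $\hat L/2$ is the Legendre transform of $\hat{\mathcal H}/2$. Hence $\hat g_{IJ}=\frac12\partial^2\hat L/\partial\hat y^I\partial\hat y^J$ is the inverse of $\hat g^{IJ}$, and $\hat L$ is a Lorentzian Finsler structure on the whole slit tangent bundle, in the sense of Beem [24]. Its geodesics are the trajectories of $\hat{\mathcal H}/2$.

Since $s$ is cyclic, $\kappa$ is conserved. For $\kappa>0$ we can normalize the affine parameter so that $\kappa=1/\ell$. For $\ell|p|<\epsilon$ we then have
$$
\hat g^{IJ}\hat p_I\hat p_J=\mathcal H(q,p)-\ell^{-2}.\tag{23}
$$
The equations for $(q,p)$ are (3) with $\lambda=\frac12$. The remaining one is
$$
\dot s=\ell^{-1}+\ell(\mathcal S-\mathcal H),\tag{24}
$$
which lifts any worldline to a geodesic. The mass enters only as the value $m^2-\ell^{-2}$ of the conserved norm. The components of the inverse metric are
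$$
\hat g^{\mu\nu}=A^{\mu\nu},\qquad \hat g^{\mu s}=-\ell\,(v^\mu-A^{\mu\nu}p_\nu),\qquad \hat g^{ss}=-1+\ell^2(\mathcal H-2\mathcal S+A^{\mu\nu}p_\mu p_\nu).\tag{25}
$$
They are regular at $m=0$, at $\mathcal S=0$ and at $\mathcal K=0$, and they tend to those of $g\oplus(-1)$ as $\ell p\to0$.

Therefore *every Hamiltonian (2) is described by one mass-independent Lorentzian Finsler metric in $D+1$ dimensions. In the range $\ell|p|<\epsilon$, its geodesics with $\kappa>0$ project exactly onto the Hamiltonian trajectories, for all masses including zero, and its dual norm gives the MDR.* By Section 4.2, when $D=4$ and the speed of light depends on energy, five is the smallest dimension in which a Lorentzian metric built pointwise from the frame can do this.

### 5.1 Recovering the Polyakov-like metric

The Lagrangian $\hat L$ is the stationary value of $2\hat p\cdot\hat y-\hat{\mathcal H}$. For small $|\dot q|/\dot s$ we may evaluate this at the undeformed point $p_\mu=g_{\mu\nu}\dot q^\nu$, $\kappa=\dot s$. The error is quadratic in $\psi=O(|\dot q|^2/\dot s)$. For (1) we find
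$$
\hat L=a^2(\dot\eta^2-\dot x^2)-\frac{a^3}{\dot s}(\gamma\dot\eta^3+\beta\dot\eta\dot x^2)-\dot s^2+O\big(|\dot q|^4/\dot s^2\big).\tag{26}
$$
In a general parametrization, (24) gives $\dot s=2\lambda/\ell$ at this order. The first two terms of (26) are then precisely $\tilde g_{\mu\nu}\dot q^\mu\dot q^\nu$ of [1]. The multiplier on which that metric depends is the velocity along the extra dimension, and the Finsler identities (11) hold once this velocity is counted with the others.

### 5.2 Causal character of the lifted worldlines

By (23), the lifted worldlines are spacelike for $m<1/\ell$. When $\mathcal K<0$ and $D\ge3$, no lift of this kind can avoid this. Suppose the mass shell is a regular level set, at fixed extra momenta, of a Lorentzian Finsler Hamiltonian, with $\hat p$ causal. The tangents $(\delta p,0)$ to the shell are orthogonal to $\hat p$, so the Hessian of that Hamiltonian is negative semidefinite on them. The Hessians of two defining functions of a hypersurface are proportional on its tangent space. So $A^{\mu\nu}$ would be semidefinite on $\{v\cdot\delta p=0\}$, whereas for $\mathcal K<0$ it has signature $(1,D-2)$ there.

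## 6 Worldlines and deformed symmetries

Since $G$ and $\hat g$ are genuine Finsler metrics, their affinely parametrized geodesics obey the usual equation $\ddot q^\alpha+\Gamma^\alpha_{\mu\nu}(q,\dot q)\dot q^\mu\dot q^\nu=0$. The additional terms found for $\tilde g$ in [1] are absent. Photons are not null in $G$, because $\mathcal S\neq0$, and their worldlines follow by extremizing the length.

As a check, conservation of $\Pi=\partial\mathcal L_0/\partial\dot x$ for (15) gives $u=1-\ell(\beta+\gamma)|\Pi|/a$ at first order, which is the worldline of [1]. For (16) it gives, at all orders,
$$
x(\eta)-\bar x=\int_{\bar\eta}^{\eta}\frac{d\eta_*}{1-\ell|\Pi|/a(\eta_*)}.\tag{27}
$$

We turn to the symmetries. Let $\mathcal N(q,p)$ satisfy $\{\mathcal N,\mathcal H\}=0$, and let its flow be $dq/d\xi=\partial\mathcal N/\partial p$, $dp/d\xi=-\partial\mathcal N/\partial q$. Under this flow the action form $p_\mu dq^\mu$ changes at the rate $d(p\cdot\partial_p\mathcal N-\mathcal N)$. This does not vanish for a deformed boost, and it is the reason why the Lagrangian is not invariant [6]. In the region $|p|<\epsilon\kappa$, define
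$$
\hat{\mathcal N}=\ell\kappa\,\mathcal N\big(q,p/\ell\kappa\big).\tag{28}
$$
There $\hat{\mathcal H}=(\ell\kappa)^2\mathcal H(q,p/\ell\kappa)-\kappa^2$, and nothing depends on $s$. The chain rule then gives
$$
\{\hat{\mathcal N},\hat{\mathcal H}\}=0,\qquad \{\hat{\mathcal N}_1,\hat{\mathcal N}_2\}=\widehat{\{\mathcal N_1,\mathcal N_2\}}.\tag{29}
$$
At $\kappa=1/\ell$ the lifted flow acts on $(q,p)$ as the original one does, and it shifts the extra coordinate by
$$
\frac{ds}{d\xi}=\ell\,(p\cdot\partial_p\mathcal N-\mathcal N).\tag{30}
$$
This cancels the total derivative, as happens for Galilean boosts in the Bargmann lift [22]. Indeed $\hat{\mathcal N}$ has degree one in $\hat p$, so its flow preserves $\hat\theta=p_\mu dq^\mu-\kappa\,ds$ exactly.

Along a lifted worldline $\hat\theta=\hat L\,d\tau$ and $\hat L=\hat{\mathcal H}<0$. The Finsler line element is thus
$$
d\sigma=\sqrt{-\hat L}\;d\tau=-\frac{\hat\theta}{\sqrt{-\hat{\mathcal H}}}.\tag{31}
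$$
Therefore *every deformed symmetry lifts to a transformation that maps geodesics to geodesics and preserves their line element, and the Poisson algebra of the generators is unchanged.* This is exact for exact symmetries. The boost of [1] commutes with (1), for $a=1$, at first order in $\ell$, and for it (30) reads
$$
\frac{ds}{d\xi}=\ell^2\Big[x^1\Big(\big(\beta+\tfrac\gamma2\big)p_0^2+\tfrac\beta2p_1^2\Big)-\gamma x^0p_0p_1\Big].
$$

## 7 Closing remarks

In this paper we have shown that the missing massless limit of MDR-inspired Finsler geometry is a product of the expansion in $\ell$. The exact metric (10) has such a limit when the speed of light depends on energy, and the photon norm can be written explicitly. The real obstruction is the signature. It is fixed by the two scalars $\mathcal S$ and $\mathcal K$, and for subluminal photons there are backgrounds where no choice of Finsler metric on spacetime makes the worldlines causal.

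In [1], the dispersion relation and the action were carried by one metric, the invariant line element by another, and the Finsler identities by a third that had no massless limit. The metric (25) has all of these properties, at all orders and for all masses, and it contains the Polyakov-like metric as its first-order term.

Our results concern the kinematics of a single particle. We do not claim that the extra dimension is physical, or that the length (31) is the time measured by a clock. Outside the range $\ell|p|<\epsilon$ the lifted metric depends on the cutoff. Deformed composition laws for momenta, and field equations for $\hat g$, remain to be studied.
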